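# A Proof of Chaotic Synchronization of Symbolic Information in Discrete Nonlinear Schrödinger Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrete nonlinear Schrödinger equation on a ring of any size $N\ge5$ with one weak negative defect. Just above the first modulational threshold, at modulation amplitude $\varepsilon$, we find an open invariant set on which the phases are locked forever. On this set the signs of the mirror intensity differences disagree for a mean fraction of time asymptotic to $c_*\varepsilon$, with $c_*>0$ explicit. Every binary message of length up to $e^{c/\varepsilon}$ is emitted simultaneously by all mirror pairs. For odd $N$, near the last threshold, every bi-infinite message is emitted on a compact invariant set of positive entropy.

## *1. Introduction.*

This paper asks whether different parts of a conservative lattice can emit the same chaotic sequence of symbols. The lattice is the discrete nonlinear Schrödinger equation (DNLSE), a standard model of Kerr waveguide arrays and of condensates in optical lattices [1].

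Liouville's theorem excludes an attracting synchronization manifold, so weaker notions are needed. One is measure synchronization [2]. Another is synchronization of symbolic information (SSI), in which the symbols emitted by two signals correspond one to one [3]. Pando [4] integrated a seven-site ring with a weak negative defect. He found that the intensity differences of the three mirror pairs are chaotic but nearly always share their sign, while the phases stay locked. Pando and Doedel pursued the effect in condensate arrays [5]. To our knowledge the evidence has remained numerical. Analytical work on homoclinic chaos in discrete Schrödinger systems, such as [6,7], does not treat synchronization.

We prove that the effect exists, and go beyond these observations in three ways. The ring may have any size $N\geq 5$, five being the smallest size with two mirror pairs. The sign mismatch is determined asymptotically. Finally, the common message can be prescribed at will.

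Part two reduces the ring to a particle in a tilted rotationally symmetric well and computes a return map. Part three states and proves the synchronization theorems. Part four discusses their scope.

## *2. The Model and Its Slow Dynamics.*

The DNLSE is
$$
i\frac{dQ_n}{d\zeta}+\delta_nQ_n+(Q_{n-1}+Q_{n+1}-2Q_n)+2|Q_n|^2Q_n=0,\qquad n\in\mathbb Z/N, \tag{1}
$$
with $\delta_0=\delta$ and all other $\delta_n=0$. Write $Q_n=\sqrt{I_n}\,e^{-i\theta_n}$. The signals are
$$J_m=I_m-I_{-m},\qquad 1\le m<N/2 .$$
For $N=7$ these are the signals of [4], up to labelling and an overall sign.

Let $\langle\cdot\rangle$ be the average over sites. We fix the conserved quantity $\rho=\langle I\rangle$ and factor out the global phase. Put
$$u_n=I_n/\rho-1,\quad p_n=\langle\theta\rangle-\theta_n,\quad \bar u_n=\tfrac12(u_{n+1}+u_n),\quad d_n=\tfrac12(u_{n+1}-u_n).$$
The zero-mean sequences $u,p$ are canonical for the scalar product $\langle fg\rangle$, with Hamiltonian
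$$
\begin{aligned}
H&=\Big\langle 2(1+\bar u)-2\sqrt{(1+\bar u)^2-d^2}\,\cos(p_{n+1}-p_n)-\rho u^2\Big\rangle-\frac{\delta u_0}N\\
&=\Big\langle d^2(1-\bar u+\bar u^2)+\tfrac14d^4-\rho u^2+(p_{n+1}-p_n)^2\Big\rangle-\frac{\delta u_0}N+O(|u|^5+|u||p|^2+|p|^4).
\end{aligned}\tag{2}
$$
For $\delta=0$, the $j$th harmonic of the uniform state becomes unstable at $\rho=\sin^2(\pi j/N)$. We work near the threshold of a harmonic $k$, in one of two cases:

* the **lower regime**, $k=1$, with any $N\ge5$;
* the **upper regime**, $k=(N-1)/2$, with odd $N\ge5$.

Set
$$\kappa=\frac{2\pi k}N,\qquad S=\sin\frac\kappa2,\qquad G=\frac{S^2(3-7S^2)}{8(3-4S^2)},\qquad \Omega=4S\sqrt{2G}.$$
We have $S^2<3/7$ in the lower regime and $S^2>3/4$ in the upper one, so $G>0$ in both. For $0\le a\le1$ and small $\varepsilon>0$, choose
$$
\rho=S^2+2G\varepsilon^2,\qquad \delta=-2\sqrt2\,NGa\,\varepsilon^3,\qquad t=\Omega\varepsilon\zeta,\qquad Y_m=\frac{J_m}{2\sqrt2\,\rho\,\varepsilon\sin\kappa m}. \tag{3}
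$$
The normalized signal $Y_m$ has the sign of $J_m$ in the lower regime, and that of $(-1)^{m+1}J_m$ in the upper one. Dots denote $d/dt$. Constants $C,c>0$ never depend on $\varepsilon$.

Let $e_x=-\sqrt2\cos\kappa n$ and $e_y=\sqrt2\sin\kappa n$. Complete them to an orthonormal basis of zero-mean sequences with $N-3$ further sines and cosines $e_i$. If $e_i$ belongs to harmonic $j$, put $S_i=\sin(\pi j/N)$.

**Lemma 1.** *There are coordinates $X=(q,v)\in\mathbb R^4$, with $q=(x,y)$, and $z=(U_i,P_i)\in\mathbb R^{2(N-3)}$, in which the flow in $\zeta$ is generated by*
$$E=E_s(X)+E_f(z)+\varepsilon E_1(X,z,\varepsilon),$$
$$E_s=\tfrac12|v|^2-\tfrac12|q|^2+\tfrac14|q|^4-ax,\qquad E_f=\sum_i\big[(S_i^2-S^2)U_i^2+4S_i^2P_i^2\big].$$
*The brackets are $\{x,v_x\}=\{y,v_y\}=\Omega\varepsilon$ and $\{U_i,P_i\}=1$. On any fixed complex ball, $E_1$ is analytic and bounded for small $\varepsilon$. The mirror symmetry $n\to-n$ reverses $y$, $v_y$ and the sine modes. On bounded sets $p=O(\varepsilon^2)$. Finally,*
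$$Y_m=(1+\varepsilon c_mx)\,y+\varepsilon\, l_m(U), \tag{4}$$
*with constants $c_m$ and linear forms $l_m$ satisfying $l_1\ne l_2$.*

*Proof.* Write $u=\xi_xe_x+\xi_ye_y+w$. The first two terms equal $A\cos\chi$, where $\chi=\kappa n-\text{const}$ and $A^2=2|\xi|^2$. Count $\xi$ as of order $\varepsilon$, and $w,p$ as of order $\varepsilon^2$.

Since $k$ is coprime to $N\ge5$, a trigonometric polynomial in $\chi$ of degree at most four has the same average over the sites as over the circle. Hence (2) has no term of order $\varepsilon^3$. At order $\varepsilon^4$, $w$ couples to $\xi$ only through its component $B\cos2\chi$. With $\chi'=\chi+\kappa/2$, these two components give
$$\bar u=A\cos\tfrac\kappa2\cos\chi'+B\cos\kappa\cos2\chi',\qquad d=-AS\sin\chi'-B\sin\kappa\sin2\chi'.$$
Besides $(S^2-\rho)|\xi|^2$ and the defect term, their contribution to (2) is
$$
S^2\Big[\frac{3-4S^2}2B^2-\frac{3-2S^2}4A^2B+\frac{4-S^2}{32}A^4\Big]=\frac{S^2(3-4S^2)}2(B-\beta A^2)^2+G|\xi|^4,
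$$
where $\beta=(3-2S^2)/[4(3-4S^2)]$.

Make the point transformation $w=\beta A^2\cos2\chi+\tilde w$, which is polynomial in $\xi$, and extend it canonically. It changes the momentum $p_\xi$ conjugate to $\xi$ by $O(\varepsilon^3)$ and leaves the other momenta $p_i$ unchanged. Now scale
$$\xi=\varepsilon q,\qquad p_\xi=S^{-1}\sqrt{G/2}\;\varepsilon^2v,\qquad (\tilde w_i,p_i)=2\sqrt G\,\varepsilon^2(U_i,P_i).$$
Then $H=4G\varepsilon^4E$, with the stated $E$ and brackets.

The part of $\beta A^2\cos 2\chi$ that is odd in $n$ equals $-4\beta\xi_x\xi_y\sin2\kappa n$, which gives (4). The mode $\sqrt2\sin2\kappa n$ enters $l_m$ with coefficient $4\sqrt G\cos\kappa m$, so $l_1\ne l_2$. ∎

On bounded sets, $X$ therefore obeys, up to $O(\varepsilon)$, the slow equation
$$\dot q=v,\qquad \dot v=q-|q|^2q+(a,0). \tag{5}$$

In the lower regime $E_f$ is positive definite. Fix a ball outside whose interior $E_s+E_f\ge2$, and let $\mathcal U$ be the part of the ball where $E<1$. For small $\varepsilon$, conservation of $E$ makes $\mathcal U$ a bounded open invariant set.

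This is the regime of [4]. For $a=0$, the restriction of $E$ to mirror-symmetric states has a nondegenerate critical point near $q=(-1,0)$, $v=0$, $z=0$. It is the stationary solution of period $N$ peaked at site $0$, the family from which [4] takes its initial data. It belongs to $\mathcal U$ for every $a\le1$, since there $E=a-\frac14+O(\varepsilon)$.

The next lemma controls the fast modes. Its second part adapts Neishtadt's iteration [8]. Closely related slow manifolds are constructed in [9].

**Lemma 2.** *Over a fixed ball containing $\{E_s\le2\}$ there is a continuous graph $\mathcal M=\{z=\varepsilon Z(X,\varepsilon)\}$, with $Z$ bounded, that has the following properties.*

*(a) In the upper regime, $\mathcal M$ is mirror symmetric, $Z$ is bounded in $C^2$, and $\mathcal M\cap\{E<1\}$ is invariant.*

*(b) In the lower regime, orbits starting in $\mathcal M\cap\mathcal U$ satisfy $z=O(\varepsilon)$ for $|\zeta|\le e^{c/\varepsilon}$.*

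*Proof.* (a) Here all $S_i<S$, so the linear vector field $\mathcal Az$ of $E_f$ is hyperbolic. After a mirror-symmetric cutoff outside a large ball, the equations read $dz/d\zeta=\mathcal Az+\varepsilon f$ and $dX/d\zeta=\varepsilon g$, with $f,g$ smooth and compactly supported. The center manifold theorem [10] states that, for small $\varepsilon$, the orbits of such a system with bounded $z$ fill a graph $z=\varepsilon Z(X,\varepsilon)$, with $Z$ bounded in $C^2$. This characterization makes the graph mirror symmetric. On it $E=E_s+O(\varepsilon)$, so orbits with $E<1$ never reach the cutoff.

(b) Use complex canonical coordinates in which $E_f=\sum\omega_iw_iw_i^*$, with $\omega_i>0$. Let $\|f\|$ be the supremum of the Hamiltonian vector field of $f$ on a polydisc. The radius will stay in $[2R,3R]$, where the polydisc of radius $R$ contains $\mathcal U$.

Let $\Pi f$ consist of those terms of the Taylor series of $f$ in $(w,w^*)$ that are of the types
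$$w_i,\quad w_i^*,\quad w_iw_l,\quad w_i^*w_l^*,$$
with coefficients depending on $X$. Cauchy's estimate in $(w,w^*)$ alone gives $\|\Pi f\|\le C\|f\|$ on the same polydisc.

Write $E=E_f+g+f$, with $\Pi g=0$, $\Pi f=f$ and $\|g\|+\|f\|\le C_1\varepsilon$. The equation $\{E_f,\chi\}=-f$ involves only the divisors $\omega_i$ and $\omega_i+\omega_l$. It therefore has a solution with $\|\chi\|\le C\|f\|$. If $\Phi^s$ is the flow of $\chi$, then
$$E\circ\Phi^1=E_f+g+\tilde f,\qquad \tilde f=\int_0^1\{g+sf,\chi\}\circ\Phi^s\,ds .$$
Reduce the radius by $M\varepsilon$, with $M$ a large constant. Cauchy's estimate for the commutator of two vector fields gives $\|\tilde f\|\le CC_1\|f\|/M$. Put $f_+=\Pi\tilde f$ and $g_+=g+\tilde f-\Pi\tilde f$. For $M$ large,
$$\|f_+\|+\|g_+-g\|\le\tfrac12\|f\|,$$
so the step can be repeated with the same constants.

After $\lfloor R/M\varepsilon\rfloor$ steps, $\|f\|\le e^{-3c/\varepsilon}$ for some $c>0$. The total transformation $\Psi$ is real. It is $O(\varepsilon)$-close to the identity, also in $C^1$ on a slightly smaller polydisc.

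The function $\sum|w_i|^2$ commutes with $E_f$ and with every term of $g$ of degree below three. Hence, in the new coordinates,
$$\big|\,d|w|/d\zeta\,\big|\le C\big(|w|^2+e^{-3c/\varepsilon}\big).$$
An orbit starting at $w=0$ thus satisfies $|w|\le2Ce^{-2c/\varepsilon}$ for $|\zeta|\le e^{c/\varepsilon}$. Take $\mathcal M=\Psi(\{w=0\})$. ∎

Conservation of $E$ now gives, for orbits starting in $\mathcal M\cap\{E<1\}$,
$$E_s(X(t))=E_s(X(0))+O(\varepsilon). \tag{6}$$
This holds for all $\zeta$ in the upper regime, and for $|\zeta|\le e^{c/\varepsilon}$ in the lower one.

We turn to (5). Chaos near a saddle with several homoclinic loops is studied in [11,12]. Here we compute a separatrix map directly. Let $(r,\phi)$ be polar coordinates of $q$, and let $L=xv_y-yv_x$. Fix $K>0$, and put $\ell=\pi/\sqrt2$ and $\eta=2\ell/K$. On the section $\Sigma=\{q\cdot v=0,\ r>1\}$ we use the coordinates
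$$\phi\quad\text{and}\quad\tau=(L/a+\ell\sin\phi)/\eta .$$

**Lemma 3.** *Let $a\to0^+$, with $(\phi,\tau)$ in a compact set. The orbit of (5) that starts on $\Sigma\cap\{E_s=-\eta a\}$ first returns to $\Sigma$, transversally, at a time $t_r\to\infty$. Its return coordinates $(\phi',\tau')$ converge uniformly to the values of the map*
$$F:\qquad \tau'=\tau-K\sin\phi,\qquad \phi'=\phi+\arctan\tau' . \tag{7}$$
*Moreover, uniformly for $0\le t\le t_r$,*
$$y(t)=\sqrt2\sin\phi\,\operatorname{sech}t+\sqrt2\sin\phi'\operatorname{sech}(t_r-t)+o(1). \tag{8}$$

*Proof.* It suffices to argue along sequences on which the initial coordinates converge, passing to subsequences as needed. Initially $L=O(a)$ and $r=\sqrt2+O(a)$. On bounded time intervals the orbit therefore tends to the homoclinic solution $\sqrt2\operatorname{sech}t\,(\cos\phi,\sin\phi)$. It enters the disc $r\le\frac12$ at a bounded time $t_-$.

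The energy relation gives $r^2\ge2\eta a-2ar$, so $r^2\ge\eta a$ for small $a$. Inside the disc, $\sigma=r^2$ then satisfies
$$\ddot\sigma=2|v|^2+2\sigma-2\sigma^2+2ax\ge\sigma .$$
Thus $\sigma$ has a single minimum, at a time $t_*\to\infty$, and the orbit leaves the disc at a time $t_+$. By comparison,
$$\sigma(t)\ge\sigma(s)\cosh(t-s)\qquad(t_*\le s\le t\le t_+), \tag{9}$$
and the reflected inequality holds on $[t_-,t_*]$.

In particular $\int r\,dt$ is bounded. Since $\dot L=-ay$, we have $L=O(a)$ throughout. After $t_+$ the orbit therefore follows another radial homoclinic solution, and reaches $\Sigma$ transversally within a bounded time. Inequality (9) and its reflection give
$$r\le Ce^{-t/2}\ \text{ on }[0,t_*],\qquad r\le Ce^{-(t_r-t)/2}\ \text{ on }[t_*,t_r].$$
Together with convergence on bounded intervals at both ends, this proves (8).

Since $\int_0^\infty\sqrt2\operatorname{sech}t\,dt=\ell$, dominated convergence gives
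$$L(t_*)/a\to\eta\tau-2\ell\sin\phi=\eta\tau_*,\qquad \tau_*:=\tau-K\sin\phi .$$
In the same way $L(t_r)/a+\ell\sin\phi'\to\eta\tau_*$. Hence $\tau'\to\tau_*$.

At $t_*$ we have $|v|^2=L^2/\sigma=O(a)$, and the energy relation gives $\sigma=O(a)$. So $q(t_*+s)/\sqrt a$ converges, locally uniformly in $s$, to a solution of $\ddot q=q$ with energy $-\eta$ and angular momentum $\eta\tau_*$. In complex notation this solution is $\alpha_+e^s+\alpha_-e^{-s}$, with
$$2\alpha_+\overline{\alpha_-}=\eta(1+i\tau_*).$$
Its polar angle changes in total by $\arctan\tau_*$.

Finally, $\dot\phi=L/\sigma$ is bounded by $C/\cosh(t-t_*)$ inside the disc. It is $O(a)$ during the bounded time spent outside. Dominated convergence gives $\phi'-\phi\to\arctan\tau_*$. ∎

## *3. Synchronization of Symbolic Information (SSI).*

The first theorem concerns all data in the invariant set $\mathcal U$. For an orbit, let $\mu$ be the long-time fraction of $\zeta$ during which the signs of the $J_m$ are not all equal.

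**Theorem 1.** *Let $N\ge5$ and $0<a\le1$, in the lower regime, with $\varepsilon$ small. Every orbit in $\mathcal U$ satisfies, for all $\zeta$ and all indices,*
$$|\theta_n-\theta_{n'}|\le C\varepsilon^2,\qquad |Y_m-Y_{m'}|\le C\varepsilon .$$
*The fraction $\mu$ exists almost everywhere. Its Liouville mean over $\mathcal U$ is $(c_*+o(1))\varepsilon$, where*
$$c_*=\frac1{\operatorname{vol}\mathcal U_0}\int_{\mathcal U_0\cap\{y=0\}}\big(\max_ml_m-\min_ml_m\big)>0,\qquad \mathcal U_0=\{E_s+E_f<1\}.$$

*Proof.* The inequalities follow from Lemma 1, since $\mathcal U$ is bounded and invariant. The brackets are constant, so Lebesgue measure in $(X,z)$ is invariant. By Birkhoff's theorem, $\mu$ exists almost everywhere, and its mean is the relative volume of the set where the signs disagree.

By (4), up to a null set, the signs disagree exactly when $y$ lies between the least and the greatest of the numbers $-\varepsilon l_m/(1+\varepsilon c_mx)$. Substituting $y=\varepsilon y'$ and using dominated convergence gives the formula. The integral is positive because $l_1\neq l_2$. ∎

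By Markov's inequality, the time average of $\operatorname{sgn}J_m\operatorname{sgn}J_{m'}$ is at least $1-2\sqrt\varepsilon$, except on a set of relative volume $O(\sqrt\varepsilon)$. This establishes near the threshold the correlation $R\approx1$ reported in [4]. Since $c_*>0$, perfect agreement fails on a set of positive measure.

We next show that the shared signal can carry arbitrary information. Fix $0<\gamma\le1/10$. A *message* is a finite or bi-infinite sequence of bits $b_j=\pm1$. An orbit *carries* the message if there are times $t_n$, with consecutive gaps in a fixed interval $[1/\gamma,T]$, such that
$$
\Big|Y_m(t)-\sum_jb_j\big[\operatorname{sech}(t-t_{3j+1})-\operatorname{sech}(t-t_{3j+2})\big]\Big|<\gamma\qquad\text{for every }m. \tag{10}
$$
For a message $b_0,\dots,b_{n-1}$ we require (10) on $[t_0,t_{3n}]$. For a bi-infinite message we require it for all $t$. Each mirror pair then displays the pulses $b_j,-b_j$ at the same times, and a threshold detector on any one pair recovers the message.

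**Theorem 2.** *Let $N\ge5$, in the lower regime. For each $\gamma$ there are $a,T,c>0$ with the following property. For all small $\varepsilon$, every message of length at most $e^{c/\varepsilon}$ is carried by all orbits from a nonempty open subset of $\mathcal U$.*

**Theorem 3.** *Let $N\ge5$ be odd, in the upper regime. For each $\gamma$ there are $a,T>0$ such that, for all small $\varepsilon$, the DNLSE has a compact invariant set $\Lambda$ with the following properties.*

*(i) Every bi-infinite message is carried by an orbit in $\Lambda$, and the flow on $\Lambda$ has positive topological entropy.*

*(ii) On $\Lambda$, $|\theta_n-\theta_{n'}|\le C\varepsilon^2$ for all $\zeta$.*

*(iii) Along every orbit in $\Lambda$, all $Y_m$ have the same sign outside a sequence of $\zeta$-intervals. These intervals have length at most $C\varepsilon$ and are at least $c/\varepsilon$ apart. In each of them, every $Y_m$ changes sign exactly once.*

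By (iii), the pairs emit exactly the same sequence of sign changes, with lags that vanish as $\varepsilon\to0$.

The proofs use the method of stretching along paths [13], applied at large $K$ in the spirit of the anti-integrable limit [14]. Put $h=\gamma/20$ and
$$\mathcal R_\alpha=\{|\phi-\alpha|\le h,\ |\tau|\le3\},\qquad D=\{|\phi|\le\pi,\ |\tau|\le K+4\}.$$
We choose first $K$ large, then $a$ small, and last $\varepsilon$ small.

Consider orbits of the full system that start in $\mathcal M$ with $E=-\eta a+O(\varepsilon)$, within the time range of (6). At every visit to $\Sigma$ they have $E_s=-\eta a+O(\varepsilon)$. If $(\phi,\tau)\in D$ at such a visit, Lemma 3 and continuous dependence give three facts:

* The orbit returns transversally to $\Sigma$ after a time in $[1/\gamma,T]$, with $T$ independent of $\varepsilon$. The return map $P$ is continuous in all variables.
* The new coordinates differ from $F(\phi,\tau)$ by less than any tolerance prescribed after $K$.
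* Formula (8) holds with error below $\gamma/4$.

We say that a continuous path of such points *crosses* $\mathcal R_\alpha$ if its coordinates stay in $\mathcal R_\alpha$ and $\phi$ runs from one of the values $\alpha\pm h$ to the other.

**Lemma 4.** *Let $b=\pm1$. A path crossing $\mathcal R_0$ has a subpath whose image under $P$ crosses $\mathcal R_{b\pi/4}$. A path crossing $\mathcal R_{b\pi/4}$ has a subpath whose image under $P^2$ crosses $\mathcal R_0$, the intermediate angle being within $2h$ of $-b\pi/4$.*

*Proof.* Primes denote iterates under $F$. Note that $\arctan2>\pi/3>\pi/4+h$.

On a path crossing $\mathcal R_0$, the quantity $\tau'=\tau-K\sin\phi$ exceeds $2$ at one end and is below $-2$ at the other. Take a subpath on which it runs from $2$ to $-2$ within $[-2,2]$. There $\phi=O(1/K)$, so $\phi'=\arctan\tau'+O(1/K)$ runs from above $\pi/4+h$ to below $-\pi/4-h$. These strict inequalities persist for $P$, and so does $|\tau'|<3$. A further subpath gives the first claim.

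Since $F$ is odd, we may take $b=1$ in the second claim. On $\mathcal R_{\pi/4}$ we have $-K-3\le\tau'\le3-K/2$. The intermediate point therefore lies in the interior of $D$, and
$$\phi'=\phi-\frac\pi2+O(1/K),\qquad \tau''=\tau-K(\sin\phi+\sin\phi')=-\sqrt2K\sin\Big(\phi-\frac\pi4\Big)+O(1).$$
So there is a subpath on which $\tau''$ runs from $2$ to $-2$ within $[-2,2]$. On it $\phi=\pi/4+O(1/K)$, and
$$\phi''=-\pi/4+\arctan\tau''+O(1/K)$$
runs from above $h$ to below $-h$. The strict inequalities again persist for $P^2$, and a further subpath crosses $\mathcal R_0$. ∎

*Proof of Theorem 2.* Start from the path in $\mathcal M\cap\Sigma$ given by $\tau=0$, $E_s=-\eta a$ and $|\phi|\le h$. It crosses $\mathcal R_0$. Apply both claims of Lemma 4 once for each bit.

Each bit uses a $\zeta$-interval of length at most $3T/\Omega\varepsilon$. After decreasing $c$, estimate (6) therefore covers $e^{c/\varepsilon}$ bits. We obtain an orbit whose returns, at times $t_n$, satisfy
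$$(\phi_{3j},\tau_{3j})\in\mathcal R_0,\qquad(\phi_{3j+1},\tau_{3j+1})\in\mathcal R_{b_j\pi/4}, \tag{11}$$
and $|\phi_{3j+2}+b_j\pi/4|\le2h$.

Insert these angles in (8), and use $\sqrt2\sin(\pi/4)=1$ and $Y_m=y+O(\varepsilon)$. On $[t_n,t_{n+1}]$, the left side of (10) is at most $\gamma/4+6h+O(\varepsilon)$ plus the tails of the other pulses. These tails total at most $5e^{-1/\gamma}$, so (10) holds. It is a strict inequality on a compact interval, and so persists on an open set of initial data. ∎

*Proof of Theorem 3.* Now (6) holds for all time, so the same construction realizes every finite message. The starting path has $|E+\eta a|\le C_0\varepsilon$ for some $C_0$.

Let $\Lambda_0$ be the set of points of $\mathcal M\cap\Sigma$ in this energy range whose forward and backward returns all exist and satisfy (11) for some bi-infinite sequence $(b_j)$. The boxes are compact and $P$ is continuous, so $\Lambda_0$ is compact. The boxes $\mathcal R_{\pm\pi/4}$ are disjoint, so the map from $\Lambda_0$ to $(b_j)$ is continuous. It intertwines $P^3$ with the shift. It is onto, as one sees by taking limits of orbits that realize longer and longer central blocks of a given sequence.

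Thus $P^3$ has entropy at least $\log2$ on $\Lambda_0$. Let $\Lambda$ be the union of the orbits through $\Lambda_0$. The return times are bounded, so $\Lambda$ is compact and the flow on it has positive entropy. Estimate (10) follows as before. This proves (i), and (ii) follows from Lemma 1.

For (iii), write $(y,v_y)=\varrho(\sin\psi,\cos\psi)$. The mirror-symmetric plane $\varrho=0$ of $\mathcal M$ is invariant and contains no orbit of $\Lambda$. Hence $\varrho>0$ on $\Lambda$.

A function on $\mathcal M$ that is odd under the mirror symmetry and bounded in $C^1$ is $O(\varrho)$. Apply this to the error terms in (5), to $l_m(Z)$, and to the derivative of $l_m(Z)$ along the flow. We get
$$\dot y=v_y+O(\varepsilon\varrho),\qquad \dot v_y=(1-r^2)y+O(\varepsilon\varrho),$$
$$Y_m=(1+\varepsilon c_mx)y+O(\varepsilon^2\varrho),\qquad \dot Y_m=v_y+O(\varepsilon\varrho).$$
It follows that
$$\dot\psi=\cos^2\psi+(r^2-1)\sin^2\psi+O(\varepsilon).$$
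This is bounded, and it is at least $\frac12$ whenever $|\sin\psi|\le\frac14$. Each window $|\psi-j\pi|\le C\varepsilon^2$ is therefore traversed at most once, in a time $O(\varepsilon^2)$. Distinct windows are separated by times bounded below.

For $C$ large, every $Y_m$ has the sign of $y$ outside the windows. Inside a window $Y_m$ is strictly monotone, so it has exactly one zero there. Since $t=\Omega\varepsilon\zeta$, this proves (iii). ∎

## *4. Conclusion.*

We have proved that a DNLSE ring with a single negative defect synchronizes symbolic information. The shared signal is the mirror-odd component $y$ of one slow mode, and its chaos is described by the map (7).

Near the first threshold, phase locking and approximate sign agreement hold forever on an open invariant set, for every $N\ge5$. Arbitrary messages of exponential length are carried there. For odd $N$, including the seven-site ring of [4], the last threshold supports all infinite messages, with identical sequences of sign changes in all pairs.

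The results are asymptotic in $\varepsilon$, so they do not certify the particular numerical parameters of [4]. The orbits that carry our messages pass close to the uniform state, whereas those of [4] start at the peaked stationary solution. The set $\Lambda$ is unstable, since the fast modes are hyperbolic in the upper regime. Whether all infinite messages can be carried near the first threshold, where these modes are elliptic, is not settled here.

## References

[1] J. C. Eilbeck and M. Johansson, *The discrete nonlinear Schrödinger equation – 20 years on*, arXiv:nlin/0211049.

[2] A. Hampton and D. H. Zanette, Phys. Rev. Lett. **83**, 2179 (1999).

[3] N. J. Corron, S. D. Pethel and K. Myneni, Phys. Rev. E **66**, 036204 (2002).

[4] C. L. Pando L., *Chaotic synchronization of symbolic information in the discrete nonlinear Schrödinger equation*, arXiv:nlin/0305011.

[5] C. L. Pando L. and E. J. Doedel, Phys. Rev. E **71**, 056201 (2005).

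[6] D. Hennig, H. Gabriel, M. F. Jørgensen, P. L. Christiansen and C. B. Clausen, Phys. Rev. E **51**, 2870 (1995).

[7] Y. C. Li, Nonlinear Dynamics **31**, 393 (2003); arXiv:math/0302197.

[8] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[9] V. Gelfreich and L. Lerman, Nonlinearity **15**, 447 (2002); K. U. Kristiansen and C. Wulff, *Exponential estimates of symplectic slow manifolds*, arXiv:1208.4219.

[10] N. Fenichel, J. Differential Equations **31**, 53 (1979); A. Vanderbauwhede, Dynamics Reported **2**, 89 (1989).

[11] D. V. Turaev and L. P. Shilnikov, Soviet Math. Dokl. **39**, 165 (1989).

[12] M. Berti and P. Bolle, *Variational construction of homoclinics and chaos in presence of a saddle-saddle equilibrium*, arXiv:math/0009177.

[13] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001); D. Papini and F. Zanolin, Adv. Nonlinear Stud. **4**, 71 (2004).

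[14] S. Bolotin and D. Treschev, *Anti-integrable limit*, arXiv:1601.06093.
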